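\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\bZ{\mathbb Z} \def\bQ{\mathbb Q} \def\bR{\mathbb R} \def\bC{\mathbb C}
\def\cB{\mathcal B} \def\cE{\mathcal E} \def\cG{\mathcal G}
\def\cM{\mathcal M} \def\cN{\mathcal N} \def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\fM{\mathfrak M} \def\fS{\mathfrak S} \def\fa{\mathfrak a}
\def\sB{\mathsf B}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Simultaneous prime hypotenuses]{Simultaneous prime hypotenuses}
\author{Claude}
\date{Autonomous unpublished manuscript}

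\begin{abstract}
Apply $k$ integral linear substitutions to the generators $x,y$ of a right triangle. The resulting hypotenuses are $k$ binary quadratic forms, and the Bateman--Horn conjecture predicts how often they are all prime for $x,y\le X$. We prove the predicted asymptotic formula for almost all substitutions of height at most $H\le X^{1/10}$, as soon as $H$ grows faster than every power of $\log X$. The same holds for any irreducible binary forms of degree at most two. The main step is a theorem about arbitrary bounded functions on $\bZ^2$. Its proof follows a long walk along small matrices until it can be compared with an average over large ones.
\end{abstract}
\maketitle

\section{Introduction}

The right triangle with generators $x,y$ has legs $|x^2-y^2|$ and $2xy$, and hypotenuse $x^2+y^2$. In counting the legs of triangles with prime hypotenuse, Chow and Pomerance \cite{CP} met two problems about primes. Their second moment asks how often two forms such as
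\[
(rx)^2+(sy)^2,\qquad (sx)^2+(ry)^2
\]
are prime together, and for this they used a sieve upper bound. To go further with their first moment, they asked for a count of Gaussian primes whose coordinates are confined to a prescribed set. We study both questions, for any number of forms and for arbitrary sets, after averaging over a very small family of linear substitutions.

A good deal is known when only one quadratic form is present. Fouvry and Iwaniec \cite{FoI} counted Gaussian primes with one restricted coordinate, and Green and Sawhney \cite{GS} made $x$, $y$ and $x^2+4y^2$ prime together. Achenjang and Woo \cite{AW} obtained the Bateman--Horn formula for one imaginary quadratic norm form and any number of linear forms, extending the work of Green, Tao and Ziegler \cite{GT,GTZ}. To our knowledge, the formula has not been proved for any pair of irreducible binary quadratic forms.

For nonlinear polynomials there are also averaged results, in which the coefficients are large. The variable is a power of the logarithm of the height in the work of Skorobogatov and Sofos \cite{SS}, and a small power of the height in that of Browning, Sofos and Ter\"av\"ainen \cite{BST}; see Diao \cite{Di} for binary forms. For $n^2+h$, Grimmelt, Merikoski, Pandey and Pascadi \cite{GMPP} let $h$ run up to a fixed power of the range of $n$. Averages of polylogarithmic length are known in linear problems involving the M\"obius function \cite{MRT,LT}, and follow from the generalised Riemann hypothesis in Goldbach's problem \cite{KPP}. We reach nearly this length for systems of binary quadratic forms. Unlike those in \cite{SS,BST,Di}, our families keep the splitting fields fixed.

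Let $\cM(H)$ be the set of $2\times2$ integer matrices with entries in $[-H,H]$. Put $\vartheta(n)=\log|n|$ if $|n|$ is prime, and $\vartheta(n)=0$ otherwise. Given binary forms $F_1,\dots,F_k$ and matrices $g_1,\dots,g_k$, let $\rho(p)$ be the number of $v\in(\bZ/p\bZ)^2$ for which $p$ divides $F_1(g_1v)\cdots F_k(g_kv)$, and let
\[
\fS=\prod_p\Bigl(1-\frac{\rho(p)}{p^2}\Bigr)\Bigl(1-\frac1p\Bigr)^{-k}.
\]

\begin{thm}\label{Main}
Fix $A>0$, $k\ge2$, and primitive irreducible forms $F_1,\dots,F_k\in\bZ[x,y]$ of degree $1$ or $2$, not necessarily distinct. Let $2\le H\le X^{1/10}$, and let $g_1$ be the identity matrix. Then
\[
\sum_{v\in[1,X]^2}\ \prod_{i=1}^k\vartheta(F_i(g_iv))=\fS X^2+O\Bigl(\frac{X^2}{(\log X)^A}\Bigr)
\]
for all but a proportion $O(\log\log X/\log H)$ of the tuples $(g_2,\dots,g_k)\in\cM(H)^{k-1}$.
\end{thm}

Thus the formula holds for almost all tuples once $\log H/\log\log X\to\infty$. Outside the exceptional set, $\fS\gg(\log\log X)^{-O(1)}$ unless the product of the forms has a fixed prime divisor. When every $F_i$ is $x^2+y^2$, the theorem counts the $v$ for which the triangles generated by $v,g_2v,\dots,g_kv$ all have prime hypotenuse.

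For an arbitrary set, the main term must record its behaviour modulo small primes. Put
\[
w=\exp\bigl(\sqrt{\log X}\bigr),\qquad
\vartheta_w(n)=\prod_{p\le w}\frac{\mathbf 1_{p\nmid n}}{1-1/p}.
\]

\begin{thm}\label{Sets}
Fix $A>0$ and a primitive irreducible form $F$ of degree $1$ or $2$. Let $2\le H\le X^{1/10}$, and let $\cS$ be any set of integer points in $[1,X]^2$. Then
\[
\sum_{v\in\cS}\vartheta(F(gv))=\sum_{v\in\cS}\vartheta_w(F(gv))+O\Bigl(\frac{X^2}{(\log X)^A}\Bigr)
\]
for all but a proportion $O(\log\log X/\log H)$ of the matrices $g\in\cM(H)$.
\end{thm}

For instance, $\cS$ may prescribe the number of prime factors of both coordinates, or require the leg $2xy$ to lie in a given set.

Both theorems come from a statement that has nothing to do with primes. Write $Z=2HX$. For $f:\bZ^2\to\bC$ define the discrepancy
\[
\delta(f)=Z^{-2}\sup_{\cB,\,q,\,a}\Bigl|\sum_{z\in\cB,\ z\equiv a\ (\mathrm{mod}\ q)}f(z)\Bigr|,
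\]
where $\cB$ runs over the rectangles in $[-Z,Z]^2$ with sides parallel to the axes, $q\ge1$, and $a\in\bZ^2$.

\begin{thm}\label{General}
Let $2\le H\le X^{1/10}$, and let $f,G:\bZ^2\to\bC$ be bounded by $1$. Then
\[
\frac1{H^4}\sum_{g\in\cM(H)}\Bigl|\frac1{X^2}\sum_{v\in[1,X]^2}f(gv)G(v)\Bigr|
\ll\delta(f)^{1/200}+\frac{\log\log X}{\log H},
\]
with an absolute implied constant.
\end{thm}

Here is why so little averaging can be enough. Suppose that $f(gv)$ correlates with $G(v)$ for many $g$. Then $f$ correlates with itself along the edges of a signed graph joining $gv$ to $g'v$. By positivity, the correlation survives a walk of $\ell$ steps, at a cost exponential in $\ell$. For $\ell$ of order $\log X/\log H$ this cost is $X^{o(1)}$. The ends of such a walk are $Cu$ and $C'u$, where now the matrices $C,C'$ are large and the vector $u$ is short. Different walks rarely give the same $C,C'$, so the pairs that occur are not much sparser than all pairs. An average over all pairs is easy to estimate.

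The plan of spreading out a long walk and then applying a crude mean square bound goes back to Sarnak and Xue \cite{SX} and to Bourgain and Gamburd \cite{BG}. Helfgott and Radziwi\l\l\ \cite{HR} brought high powers of divisibility operators to correlation problems, and second moments over large coefficients are the basis of \cite{SS,BST}. About primes we need only theorems of Siegel--Walfisz type.

Throughout, $X$ is large, $p$ is prime, and $e(t)=e^{2\pi it}$. Vectors are columns, $|z|$ is the sup norm, $\gcd(z)$ is the greatest common divisor of the coordinates, and $\|\xi\|$ is the distance from $\xi$ to $\bZ^2$. We write $\widehat f(\xi)=\sum_zf(z)e(-\xi\cdot z)$, and $\tau(n)$, $\sigma(n)$ for the number and the sum of the divisors of $n$.

\section{A decomposition}

This section isolates the matrices we shall use, and splits a function according to the position of its frequencies. Put $\theta=10^{-4}$, and let $\eps>0$ be an absolute constant that is sufficiently small compared with $\theta$. Constants in exponents of the form $O(\eps)$ do not depend on $\eps$. All three theorems are trivial if $H$ is at most a fixed power of $\log X$. We therefore assume that
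\[
(\log X)^K\le H\le X^{1/10},
\]
where $K$ is as large as we please in terms of $\eps$ and the fixed data.

Let $y=(\log X)^{1/\eps}$. Let $\cN$ be the set of integers in $[H^{2-\eps},2H^2]$ whose largest $y$-smooth divisor is at most $H^\eps$, and put
\[
\cG=\{g\in\cM(H):|\det g|\in\cN\}.
\]

\begin{lemma}\label{good}
The following statements hold.
\begin{enumerate}
\item[(i)] We have $\#(\cM(H)\setminus\cG)\ll H^4\log\log X/\log H$.
\item[(ii)] A positive integer $m\le X^6$ has at most $2H^{3\eps}$ divisors in $\cN$.
\item[(iii)] Only $O(H^{2\eps})$ members of $\cG$ have a given row lattice, or a given column lattice.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $|ad-bc|<H^{2-\eps}$ and $|a|\ge H^{1-\eps/2}$, then $a,b,c$ confine $d$ to an interval of length $2H^{1-\eps/2}$. So $O(H^{4-\eps/2})$ matrices have too small a determinant. A prime power $p^j\le H$ divides $\det g$ for $O(H^4/p^j)$ matrices. Hence the mean over $\cM(H)$ of
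\[
\sum_{p\le y,\ p^j\le H,\ p^j\mid\det g}\log p
\]
is $O(\log y)$. As $y\le H^{1/2}$, this sum is at least $\eps\log H$ whenever $\det g$ has a $y$-smooth divisor exceeding $H^\eps$.

(ii) There are at most $H^\eps$ choices for the smooth part of the divisor. The rest is a product of at most $\log(2H^2)/\log y$ primes dividing $m$, and $m$ has fewer than $\log X-1$ distinct prime factors. This leaves at most $(2H^2)^\eps$ choices.

(iii) A lattice of determinant $n$ with two independent points in $[-H,H]^2$ has $O(H^2/n)$ points there.
\end{proof}

For $a\in\bQ^2$, let $q(a)$ be its least common denominator. Define the major arcs
\[
\fM(R)=\{a+\beta:\ q(a)\le R,\ |\beta|\le R/Z\}\subset\bR^2/\bZ^2.
\]
Fix a smooth $\kappa:\bR^2\to[0,1]$ that is $1$ on $[-1,1]^2$ and $0$ outside $[-2,2]^2$. For $1\le R\le Z^{1/100}$, put
\[
m_R(\xi)=\sum_{a\in\bQ^2,\ q(a)\le R}\kappa\bigl((\xi-a)Z/R\bigr).
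\]
The terms have disjoint supports. So $0\le m_R\le1$, with $m_R=1$ on $\fM(R)$ and $m_R=0$ off $\fM(2R)$. Define $f_R$ by $\widehat{f_R}=m_R\widehat f$. Until the end of \S\ref{Walk}, \emph{the function $f$ is bounded by $1$ and supported on $|z|\le Z$}.

\begin{lemma}\label{proj}
Let $1\le R\le Z^{1/100}$. Then $\|f_R\|_2\ll Z$, and for all $B>0$ and all integers $d\ge1$ we have
\begin{gather}
f_R(z)\ll_BR^3\bigl(1+R\dist(z,\supp f)/Z\bigr)^{-B},\label{decay}\\
\sum_{z\ne0}|f_R(dz)|^2\ll Z^2d^{-3/2}.\label{dilate}
\end{gather}
\end{lemma}

\begin{proof}
The first bound is Parseval's identity. The function $f_R$ is a sum of at most $R^3$ convolutions of $f$ with kernels $e(a\cdot z)(R/Z)^2\check\kappa(Rz/Z)$, where $\check\kappa$ is the inverse Fourier transform of $\kappa$. This gives \eqref{decay}. It follows that the sum in \eqref{dilate} is $O(R^6Z^2/d^2)$, which suffices for $d>Z^{1/2}$.

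Suppose that $d\le Z^{1/2}$. For $d_1\mid d_2\mid d$, put
\[
m_{d_1,d_2}(\xi)=\sum_{q(b)\le R/d_2,\ (q(b),\,d/d_1)=1}\kappa\Bigl(\frac{(\xi-b)Z}{d_1R}\Bigr).
\]
Let $q=q(a)$. The number $q(d_1a)$ is coprime to $d/d_1$ exactly when $(q,d)\mid d_1$, and then it equals $q/(q,d)$. M\"obius inversion in $d_1$ picks out $d_2=(q,d)$, so
\[
m_R(\xi)=\sum_{d_1\mid d_2\mid d}\mu(d_2/d_1)\,m_{d_1,d_2}(d_1\xi).
\]
Only $d_2\le R$ contribute. A multiplier that depends only on $d_1\xi$ acts separately on each coset of $d_1\bZ^2$. Thus the term indexed by $d_1,d_2$ contributes $\mu(d_2/d_1)h(rz)$ to $f_R(dz)$, where $r=d/d_1$ and $h$ is obtained by applying the multiplier $m_{d_1,d_2}$ to $z\mapsto f(d_1z)$. In particular $\|h\|_2\ll Z/d_1$.

The rationals $b$ above have denominators coprime to $r$. Hence the translates of $\widehat h$ by the points of $r^{-1}\bZ^2/\bZ^2$ have disjoint supports, since $4R^4d<Z$. It follows that
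\[
\sum_z|h(rz)|^2=r^{-2}\|h\|_2^2\ll Z^2/d^2.
\]
There are at most $\tau(d)^2\ll d^{1/4}$ terms, and \eqref{dilate} follows.
\end{proof}

Our main estimate says that only the major arcs matter.

\begin{prop}\label{key}
Let $1\le T\le R\le H^{1/100}$. Let $G$ be bounded by $1$ and supported on the $v\in[1,X]^2$ with $\gcd(v)\le T$ and $|v|\ge2X/T$. Then
\[
\sum_{g\in\cG}\Bigl|\sum_v(f-f_R)(gv)\,G(v)\Bigr|\ll H^4X^2\bigl(T^4R^{-1/4}+H^{-\theta/10}\bigr).
\]
\end{prop}

The next two sections contain the proof.

\section{A mean square estimate}

Here we average over all integer matrices in a box. Let $R,T\ge1$ and $1\le Y_1,Y_2\le Z/R$. For $u=(s,t)$ write $\nu(u)=\max(|s|Y_1,|t|Y_2)$, and put
\[
\cU=\{u\in\bZ^2:\ \gcd(u)\le T,\ Z/T\le\nu(u)\le ZT\}.
\]
Fix a Schwartz function $\varphi\ge0$ on $\bR^2$ that is at least $1$ on $[-1,1]^2$ and has Fourier transform supported in $[-1,1]^2$. For $h\in\ell^1(\bZ^2)$, let
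\[
\Gamma(u,u')=\sum_C\varphi(c_1/Y_1)\,\varphi(c_2/Y_2)\,h(Cu)\overline{h(Cu')},
\]
where $C$ runs over all $2\times 2$ integer matrices and $c_1,c_2$ are its columns.

\begin{lemma}\label{ms}
Suppose that $\widehat h$ vanishes on $\fM(R)$, and that either
\begin{enumerate}
\item[(I)] $Y_1Y_2\ge4T^2Z^{3/2}$, or
\item[(II)] $\widehat h$ is supported on $\fM(R')$ for some $R'\ge1$ with $10TR'^3\le\min(Y_1,Y_2)$.
\end{enumerate}
Then
\[
\sum_{u,u'\in\cU}|\Gamma(u,u')|^2\ll T^{13}R^{-1}(Y_1Y_2)^2\|h\|_2^4.
\]
\end{lemma}

\begin{proof}
Put $U_i=ZT/Y_i$, so that $U_i\ge RT$ and $\cU\subset[-U_1,U_1]\times[-U_2,U_2]$. Put
\[
\lambda=\frac{U_1}{Y_2}+\frac{U_2}{Y_1}=\frac{2ZT}{Y_1Y_2}.
\]
In case (I) we have $4U_1U_2\lambda<1$.

Let $u=(s,t)$ and $u'=(s',t')$ lie in $\cU$, and let $\Delta=st'-s't$. Call $\xi,\xi'\in\bR^2/\bZ^2$ \emph{linked} if $\widehat h(\xi)\widehat h(\xi')\ne0$ and
\begin{equation}\label{link}
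\|s\xi-s'\xi'\|\le1/Y_1,\qquad\|t\xi-t'\xi'\|\le1/Y_2.
\end{equation}
Fourier inversion and Poisson summation give
\[
\Gamma(u,u')\ll(Y_1Y_2)^2\iint_{\text{linked}}|\widehat h(\xi)\widehat h(\xi')|\,d\xi\,d\xi'.
\]
In case (II), write $\xi=a+\beta$ and $\xi'=a'+\beta'$ as points of $\fM(R')$. Then $\|sa-s'a'\|\le(1+2TR')/Y_1<R'^{-2}$, and likewise for $t,t'$. So in this case \eqref{link} forces
\begin{equation}\label{split}
sa\equiv s'a',\quad ta\equiv t'a'\pmod{\bZ^2},\qquad
|s\beta-s'\beta'|\le\frac1{Y_1},\quad|t\beta-t'\beta'|\le\frac1{Y_2}.
\end{equation}

We claim that the $\xi$ linked to a given $\xi'$ lie in $\gcd(u)^2$ squares of side $4/\nu(u)$. In case (II) this is clear from \eqref{split}. In case (I), let $\zeta\in\bR^2$ represent the difference of two such $\xi$. Write $s\zeta=m_1+\omega_1$ and $t\zeta=m_2+\omega_2$, with $m_i\in\bZ^2$ and $|\omega_i|\le2/Y_i$. Then $|tm_1-sm_2|\le2\lambda<1$. So $m_1=sa$ and $m_2=ta$ for some $a\in\gcd(u)^{-1}\bZ^2$, and $|\zeta-a|\le2/\nu(u)$. This proves the claim.

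The squares have total measure $O(T^4/Z^2)$, and the same holds with $\xi,\xi'$ interchanged. Let $E(u,u')$ be the set of $\xi$ that are linked to some $\xi'$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{schur}
|\Gamma(u,u')|^2\ll(Y_1Y_2)^4\,T^8Z^{-4}\,\|h\|_2^2\int_{E(u,u')}|\widehat h(\xi)|^2\,d\xi.
\end{equation}

Now fix $\xi\notin\fM(R)$, and consider the pairs with $\xi\in E(u,u')$ and $\Delta\ne0$. If there are any, then $\xi=a+\beta$ for a single rational $a$ such that all of them satisfy
\begin{equation}\label{Delta}
q(a)\mid\Delta,\qquad|\Delta\beta|\le\lambda.
\end{equation}
In case (II), this follows from \eqref{split} on eliminating $a'$ and $\beta'$. In case (I), eliminating $\xi'$ from \eqref{link} gives $|\Delta\xi-m|\le\lambda$ with $m\in\bZ^2$. Two such relations give $|\Delta_2m_1-\Delta_1m_2|\le4U_1U_2\lambda<1$, so $a=m/\Delta$ is the same for all pairs.

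Either $q(a)>R$ or $|\beta|>R/Z$. Fix $u'$. If $q(a)>R$, then \eqref{Delta} confines $u$ to a lattice of index at least $R/T$. This leaves $O(U_1U_2T/R+U_1+U_2)$ choices. If $|\beta|>R/Z$, then $|\Delta|\le2U_1U_2/(RT)$. As $\nu(u')\ge Z/T$, we may suppose by symmetry that $|t'|\ge U_2/T^2$, and then each $t$ allows $O(U_1T/R+1)$ values of $s$. Finally, $O(U_1+U_2)$ choices of $u$ have $\Delta=0$.

Hence $\xi\in E(u,u')$ for $O((U_1U_2)^2T/R)$ pairs. Summing \eqref{schur} and using $U_1U_2Y_1Y_2=Z^2T^2$ proves the lemma.
\end{proof}

\section{A long walk}\label{Walk}

We now prove Proposition \ref{key} and Theorem \ref{General}. Given complex numbers $\alpha_g$ with $|\alpha_g|\le1$, define operators on $\ell^2(\bZ^2\setminus\{0\})$ by
\[
\sB_nh(v)=\sum_{g\in\cG,\ |\det g|=n}\alpha_gh(gv),\qquad\sB=\sum_{n\in\cN}\sB_n.
\]

\begin{lemma}\label{norm}
We have $\|\sB_n\|\le H^{1+O(\eps)}$, and hence $\|\sB\|\le H^{3+O(\eps)}$.
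\end{lemma}

\begin{proof}
Let $z=gv$, and put $v_0=v/\gcd(v)$, $z_0=z/\gcd(z)$. Then $gv_0=dz_0$ for some $d\mid n$. Split $\sB_n$ according to the value of $d$.

Given $v$, the row lattice of $g$ has index $n/d$ in $\{r\in\bZ^2:d\mid r\cdot v_0\}$. By Lemma \ref{good}(iii) there are $O(H^{2\eps}\sigma(n/d))$ choices of $g$. Given $z$, the relation $\adj(g)z_0=\pm(n/d)v_0$ leaves $O(H^{2\eps}\sigma(d))$ choices in the same way. The Cauchy--Schwarz inequality gives
\[
\|\sB_n\|\ll H^{2\eps}\sum_{d\mid n}\sqrt{\sigma(d)\sigma(n/d)}\le H^{1+O(\eps)}.\qedhere
\]
\end{proof}

Let $\ell\ge1$ be an integer with $H^\ell\le Z$. In the next two lemmas,
\[
Y=H^\ell,\qquad T=Y^\theta.
\]
Since $H$ is large, the $\ell$th power of any constant is at most $Y^\eps$.

A \emph{word} is a tuple $(g_1,g_1',\dots,g_\ell,g_\ell')\in\cG^{2\ell}$. A \emph{path} along it is a solution in nonzero integer vectors of
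\[
z_{j-1}=g_jv_j,\qquad z_j=g_j'v_j\qquad(1\le j\le\ell).
\]
Put $n_j=|\det g_j|$, $n_j'=|\det g_j'|$, $N=\prod n_j$ and $N'=\prod n_j'$. Let $\gamma_0$ be the identity, and put
\[
\gamma_j=\gamma_{j-1}g_j(g_j')^{-1},\qquad L_j=\gamma_j\bZ^2,\qquad M_j=\gamma_{j-1}g_j\bZ^2.
\]
Then $M_j$ has index $n_j$ in $L_{j-1}$ and index $n_j'$ in $L_j$. The paths correspond to the nonzero points $z_0$ of $\Lambda=M_1\cap\dots\cap M_\ell$, and $z_\ell=\gamma_\ell^{-1}z_0$.

Fix a reduced basis for each lattice once and for all. Let $C$ be the matrix whose columns $c_1,c_2$ are the chosen basis of $\Lambda$, so that
\begin{equation}\label{reduced}
|c_1|\le|c_2|,\qquad|c_1||c_2|\asymp|\det C|,\qquad|sc_1+tc_2|\asymp\max(|s||c_1|,|t||c_2|).
\end{equation}
The matrix $C'=\gamma_\ell^{-1}C$ is integral, and the ends of the paths are $Cu$ and $C'u$ with $u\in\bZ^2\setminus\{0\}$.

Let $Q$ be the largest squarefull divisor of $NN'$, and call the word \emph{generic} if $Q\le T$. This depends only on the determinants. The point of the next lemma is that a generic word can almost be recovered from $C$ and $C'$.

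\begin{lemma}\label{mult}
A generic word has $N/T\le|\det C|\le N$. Any given pair $(C,C')$ arises from at most $T^3Y^{O(\eps)}$ generic words.
\end{lemma}

\begin{proof}
Since $M_1\cap\dots\cap M_{j-1}\subset L_{j-1}$, intersecting with $M_j$ multiplies the index by a divisor of $n_j$. So $r=N/|\det C|$ is an integer. Consider the chain
\[
L_0\supset M_1\subset L_1\supset\dots\supset M_\ell\subset L_\ell
\]
over $\bZ_p$, where $p\nmid Q$. If $p\nmid NN'$, it is constant. Otherwise it changes exactly once, from $L_0$ to $L_\ell$, at the step whose index is divisible by $p$. If $p\mid N$, the change is to a sublattice, so $p\mid\det C$. Thus $r\mid Q$, and the first assertion follows.

The pair $(C,C')$ determines $\gamma_\ell$, and hence $L_\ell$. There are at most $T$ choices of $r$. Each determines $N=r|\det C|$ and $N'=r|\det C'|$. As $NN'\le Y^5\le X^6$, Lemma \ref{good}(ii) leaves $Y^{O(\eps)}$ choices for the $n_j$ and $n_j'$.

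These data determine the chain at every prime $p\nmid Q$. At the other primes we choose it one step at a time. A plane lattice has $\sigma(m)\le m^2$ sublattices of index $m$, and as many superlattices. So there are at most $Q^2\le T^2$ chains.

Finally, the chain and $\gamma_{j-1}$ determine the column lattice of $g_j$. Once $g_j$ is chosen, they determine $(g_j')^{-1}\bZ^2$, whose dual is the row lattice of $g_j'$. By Lemma \ref{good}(iii), each chain comes from at most $Y^{O(\eps)}$ words.
\end{proof}

\begin{lemma}\label{piece}
Let $H^{1/100}\le R\le Z^{1/100}$. Suppose that either
\begin{enumerate}
\item[(I)] $h=f-f_R$ and $R=Z^{1/100}$, or
\item[(II)] $h=f_{R^*}-f_R$ with $R\le R^*\le\min(R^2,Z^{1/100})$.
\end{enumerate}
Then $\|\sB h\|_2\ll H^{3-\theta/8}Z$.
\end{lemma}

\begin{proof}
The map $f\mapsto h$ is linear and does not increase the $\ell^2$ norm. By Lemma \ref{norm}, the part of $f$ on $|z|\le ZH^{-\theta}$ contributes $O(H^{3-\theta+O(\eps)}Z)$. So we may suppose that $f$ vanishes there. Put $\psi(z)=\min(1,(Z/|z|)^3)$. As $H^\theta\le R^{1/2}$, the bound \eqref{decay} gives
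\begin{equation}\label{hbound}
h(z)\ll R^6\psi(z)\ \text{ for all }z,\qquad
h(z)\ll R^{-7}\psi(z)\ \text{ unless }\tfrac12ZH^{-\theta}\le|z|\le2Z.
\end{equation}

Let $Y=H^\ell$ be the least power of $H$ exceeding $Z^{4/5}$ in case (I), or exceeding $R^{20}$ in case (II). In both cases
\begin{equation}\label{sizes}
Y\le Z^{9/10},\qquad R\ge Y^{1/120}\ge T^{80}.
\end{equation}
Put $\cE=\langle(\sB^*\sB)^\ell h,h\rangle$. The spectral theorem and H\"older's inequality give
\[
\|\sB h\|_2^{2\ell}\le\cE\,\|h\|_2^{2\ell-2}.
\]
It therefore suffices to prove that
\begin{equation}\label{goal}
\cE\ll Y^{6+O(\eps)}T^{-1/3}Z^2.
\end{equation}
On expanding, $\cE$ is a sum over words, with coefficients bounded by $1$, of the sums
\[
\sum_{u\ne0}h(Cu)\overline{h(C'u)}.
\]

We first remove the words that are not generic. Only $O(MT^{-1/2})$ positive integers up to $M$ have a squarefull divisor exceeding $T$. By Lemma \ref{good}(ii), these words have at most $Y^{4+O(\eps)}T^{-1/2}$ sequences of determinants. By Lemma \ref{norm}, each sequence contributes at most $Y^{2+O(\eps)}Z^2$. This is acceptable.

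Next we remove the terms with $\gcd(u)>T$. Their indicator function is $\sum_{d\mid u}b_d$, where $b_d=0$ for $d\le T$ and $|b_d|\le\tau(d)$. Restricting to $d\mid u$ amounts to replacing $h(z)$ by $h(dz)$. So by Lemma \ref{norm} and \eqref{dilate}, these terms contribute at most
\[
Y^{6+O(\eps)}\sum_{d>T}\tau(d)\sum_{z\ne0}|h(dz)|^2\ll Y^{6+O(\eps)}T^{-1/3}Z^2.
\]

Sort the generic words by the powers of two $P_1\le P_2$ for which $P_i/2<|c_i|\le P_i$. By Lemma \ref{mult} and \eqref{reduced},
\[
Y^{2-\eps}/T\ll P_1P_2\ll Y^{2+\eps},
\]
so there are $O((\log Y)^2)$ classes. Each matrix $g_j'g_j^{-1}$ stretches the sup norm by a factor of at most $4H^\eps$. Hence the $i$th columns of both $C$ and $C'$ are bounded by $Y_i=Y^{2\eps}P_i$. Let
\[
\Sigma=\sum_{(C,C')}\Bigl|\sum_{u\ne0,\ \gcd(u)\le T}h(Cu)\overline{h(C'u)}\Bigr|,
\]
where the outer sum is over the distinct pairs arising from one class. We shall show that
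\begin{equation}\label{Sigma}
\Sigma\ll Y^{6+O(\eps)}T^7R^{-1/2}Z^2.
\end{equation}
In view of Lemma \ref{mult} and \eqref{sizes}, this implies \eqref{goal}. Treating the terms $u=(s,0)$ separately, we see from \eqref{reduced} that
\begin{equation}\label{psisum}
\sum_{u\ne0,\ \gcd(u)\le T}\psi(Cu)\ll T+\frac{Z^2}{P_1P_2}\ll\frac{Z^2}{P_1P_2}.
\end{equation}

Suppose first that $P_1\le YR^{-7}$. There are $O(P_1^2)$ choices for $c_1$, and then $O(P_1P_2)$ choices for $c_2$ modulo $c_1$. These determine $\Lambda$, and hence $C$. There are $O((Y_1Y_2)^2)$ choices for $C'$. By \eqref{hbound} and \eqref{psisum},
\[
\Sigma\ll P_1^2(Y_1Y_2)^2R^{12}Z^2\ll Y^{6+O(\eps)}R^{-2}Z^2.
\]

Now suppose that $P_1>YR^{-7}$. Then $Y_2\ll Y^{1+3\eps}R^7$, so $Y_1,Y_2\le Z/R$ by \eqref{sizes}. In case (I) we have $Y_1Y_2\gg Z^{8/5}/T$. In case (II), $\widehat h$ is supported on $\fM(2R^2)$ and $Y_1,Y_2>R^{13}$. In both cases $\widehat h$ vanishes on $\fM(R)$, so Lemma \ref{ms} applies.

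We have $|Cu|\asymp Y^{-2\eps}\nu(u)$. So if $\gcd(u)\le T$ but $u\notin\cU$, then the second bound in \eqref{hbound} applies to $Cu$. There are $O((Y_1Y_2)^4)$ pairs $(C,C')$, and by \eqref{psisum} such $u$ contribute $O(Y^{6+O(\eps)}R^{-1}Z^2)$ to $\Sigma$. To the rest we apply the Cauchy--Schwarz inequality, and then extend the sum to all integer matrices $C,C'$ using the weights $\varphi$. We obtain the bound
\[
\ll(Y_1Y_2)^2\Bigl(\sum_{u,u'\in\cU}|\Gamma(u,u')|^2\Bigr)^{1/2}\ll(Y_1Y_2)^3\,T^7R^{-1/2}Z^2.
\]
This proves \eqref{Sigma}, and with it the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Here $R$ and $T$ are again as in the proposition. Put $R_0=H^{1/100}$ and $R_{j+1}=\min(R_j^2,Z^{1/100})$. Then $R_J=Z^{1/100}$ for some $J\ll\log\log X$, and
\[
f-f_R=(f-f_{R_J})+\sum_{j<J}(f_{R_{j+1}}-f_{R_j})+(f_{R_0}-f_R).
\]
Let $h$ be any of these pieces but the last. For a suitable choice of the $\alpha_g$, Lemma \ref{piece} gives
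\[
\sum_{g\in\cG}\Bigl|\sum_vh(gv)G(v)\Bigr|=\sum_v\sB h(v)G(v)\le X\|\sB h\|_2\ll H^{4-\theta/8}X^2.
\]
Together these pieces contribute $O(H^{4-\theta/10}X^2)$.

For $h=f_{R_0}-f_R$, apply case (II) of Lemma \ref{ms} with $Y_1=Y_2=H$ and $R'=2R_0$. The support of $G$ lies in $\cU$, so
\[
\sum_{g\in\cM(H)}\Bigl|\sum_vh(gv)G(v)\Bigr|^2\le X^2\Bigl(\sum_{v,v'\in\cU}|\Gamma(v,v')|^2\Bigr)^{1/2}\ll T^7R^{-1/2}H^4X^4.
\]
One more use of the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{General}]
We may set $f(z)=0$ for $|z|>Z$, and suppose that $0<\delta(f)\le1$. Take
\[
R=\min(\delta(f)^{-1/10},H^{1/100}),\qquad T=R^{1/20}.
\]
Only $O(X^2/T)$ points $v\in[1,X]^2$ have $\gcd(v)>T$ or $|v|<2X/T$, and we discard them. Splitting into residue classes and summing by parts gives $\widehat f\ll R^4\delta(f)Z^2$ on $\fM(2R)$. This set has measure $O(R^5/Z^2)$, so $f_R\ll R^9\delta(f)\le R^{-1}$ everywhere. Proposition \ref{key} now yields
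\begin{equation}\label{onG}
\sum_{g\in\cG}\Bigl|\sum_{v\in[1,X]^2}f(gv)G(v)\Bigr|\ll H^4X^2\bigl(\delta(f)^{1/200}+H^{-\theta/10}\bigr).
\end{equation}
Lemma \ref{good}(i) accounts for the matrices outside $\cG$.
\end{proof}

\section{Prime values}

It remains to deduce Theorems \ref{Main} and \ref{Sets}. Write $L=\log X$. Implied constants may now depend on the forms, and on the exponents $A$ and $B$. We need the following case of a theorem of Mitsui \cite{Mi}. For the version with convex sets see \cite{Kai}; the exceptional zero there is absorbed by Siegel's bound.

\begin{thm}[Mitsui]\label{Mitsui}
Fix a quadratic field with character $\chi$ and ring of integers $\mathcal O$. Fix a nonzero ideal $\fa$, identified with $\bZ^2$ by a basis, and fix $B>0$. Let $\mathcal C\subset[-V,V]^2$ be convex, let $1\le m\le(\log V)^B$, and let $\alpha_0\in\fa$ with $\alpha_0\fa^{-1}$ coprime to $m$. Then
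\[
\sum_{\substack{\alpha\in\mathcal C,\ \alpha\equiv\alpha_0\ (\mathrm{mod}\ m\fa)\\ \alpha\fa^{-1}\ \mathrm{prime}}}\log\mathrm N(\alpha\fa^{-1})
=\frac{\area(\mathcal C)}{\#(\mathcal O/m\mathcal O)^\times}\prod_p\Bigl(1-\frac{\chi(p)}p\Bigr)+O\Bigl(\frac{V^2}{(\log V)^B}\Bigr).
\]
\end{thm}

We also use the fundamental lemma of the sieve \cite[Chapter 6]{FI}, with level $X^{1/4}$. Let $X\le V\le X^2$, let $\cB\subset[-V,V]^2$ be a rectangle, and let $q\le w$. Let $P\in\bZ[x,y]$ have bounded degree, with $\rho_P(p)$ zeros modulo $p$. Then the number of $z\in\cB$ in a given class modulo $q$ for which $P(z)$ is divisible by no prime $p\le w$ with $p\nmid q$ is
\begin{equation}\label{FL}
\frac{\area(\cB)}{q^2}\prod_{p\le w,\ p\nmid q}\Bigl(1-\frac{\rho_P(p)}{p^2}\Bigr)+O(V^2L^{-B}),
\end{equation}
for any fixed $B$. This is uniform in the coefficients of $P$, since either $\rho_P(p)=p^2$ or $\rho_P(p)\le p\deg P$.

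\begin{lemma}\label{SW}
Let $F$ be a primitive irreducible form of degree $1$ or $2$, and let $B>0$. Uniformly for $X\le V\le X^2$, rectangles $\cB\subset[-V,V]^2$, and all $q$ and $a$, we have
\[
\sum_{z\in\cB,\ z\equiv a\ (\mathrm{mod}\ q)}(\vartheta-\vartheta_w)(F(z))\ll V^2L^{-B}.
\]
\end{lemma}

\begin{proof}
The bound is trivial unless $q\le L^{B+1}$ and $(F(a),q)=1$. Suppose that $F$ is quadratic, with conductor $r$. Then $|F(z)|=\mathrm N(\alpha(z)\fa^{-1})$, where $\fa$ is an ideal of a quadratic field and $\alpha$ maps $\bZ^2$ linearly onto a sublattice of index $r$ in $\fa$. After subdividing the class, we may suppose that $r\mid q$. Its image under $\alpha$ is then a union of classes modulo $qr\fa$ to which Theorem \ref{Mitsui} applies. Prime ideals of degree two contribute negligibly. So the sum of $\vartheta(F(z))$ is
\[
\frac{\area(\cB)}{q^2}\prod_{p\mid q}\Bigl(1-\frac1p\Bigr)^{-1}\prod_{p\nmid q}\Bigl(1-\frac{\chi(p)}p\Bigr)+O(V^2L^{-B}).
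\]
For linear $F$, the Siegel--Walfisz theorem gives the same formula with $\chi=0$.

For $p\nmid q$ we have $p^2-\rho_F(p)=(p-1)(p-\chi(p))$. So \eqref{FL} gives the same formula for the sum of $\vartheta_w(F(z))$, except that the last product stops at $w$. By the prime number theorem for $\chi$, the missing factor differs from $1$ by less than any fixed power of $1/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sets}]
The function $(\vartheta-\vartheta_w)\circ F$ is $O(L)$ on $[-Z,Z]^2$. By Lemma \ref{SW}, its discrepancy is smaller than any fixed power of $1/L$. So \eqref{onG}, with $G=\mathbf 1_\cS$, shows that the mean absolute error over $\cG$ is $O(X^2L^{-A-1})$. The error therefore exceeds $X^2L^{-A}$ for only a proportion $O(1/L)$ of $\cG$. Now apply Lemma \ref{good}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $f_i$ and $h_i$ be the restrictions of $\vartheta\circ F_i$ and $\vartheta_w\circ F_i$ to $[-Z,Z]^2$. We claim that the mean over $(g_2,\dots,g_k)\in\cG^{k-1}$ of
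\begin{equation}\label{diff}
\Bigl|\sum_{v\in[1,X]^2}\Bigl(\prod_{i=1}^kf_i(g_iv)-\prod_{i=1}^kh_i(g_iv)\Bigr)\Bigr|
\end{equation}
is $O(X^2L^{-A-1})$. Write the difference of the products as
\[
\sum_{j=1}^kh_1\cdots h_{j-1}(f_j-h_j)f_{j+1}\cdots f_k,
\]
where the $i$th factor is evaluated at $g_iv$. If $j\ge2$, fix every matrix but $g_j$ and collect the other factors into $G$. Then \eqref{onG} and Lemma \ref{SW} give an acceptable bound.

The term $j=1$ needs a separate argument, because $g_1$ is fixed. Put $T=L^{A+k+1}$, and let $G_1$ be the restriction of $f_1-h_1$ to the primitive $v\in[1,X]^2$ with $|v|\ge2X/T$. There are $O(X^2/w)$ imprimitive $v\in[1,X]^2$ at which $f_1$ or $h_1$ is nonzero, so we may replace $f_1-h_1$ by $G_1$.

For $i=2,\dots,k$ in turn, we use Proposition \ref{key} to replace $f_i$ by $(f_i)_{R_i}$. By \eqref{decay}, the mean cost of this step is
\[
\ll X^2L^k(R_2\cdots R_{i-1})^3\bigl(T^4R_i^{-1/4}+H^{-\theta/10}\bigr).
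\]
This is acceptable if each $R_i$ is a sufficiently large power of $L$ compared with its predecessors, and $K$ is chosen last. By Fourier inversion, $\prod_{i\ge2}(f_i)_{R_i}(g_iv)$ is a superposition, of total mass $L^{O(1)}$, of characters $e((a+\beta)\cdot v)$ with
\[
q(a)\le L^{O(1)},\qquad|\beta|\le L^{O(1)}/X.
\]
By Lemma \ref{SW} with $V=X$ and partial summation, the sum of $G_1$ against any such character is $O(X^2L^{-B})$ for every fixed $B$. This proves the claim.

As before, \eqref{diff} is at most $X^2L^{-A}$ for all but a proportion $O(\log\log X/\log H)$ of the tuples in $\cM(H)^{k-1}$. Put $P(v)=\prod_iF_i(g_iv)$. Its discriminant $D$ is a nonzero polynomial in the entries of $g_2,\dots,g_k$. After discarding a further proportion $O(1/H)$, we may suppose that $0<|D|\le H^{O(1)}$.

If $P$ has a fixed prime divisor $p$, then $\fS=0$. In this case some $F_i(g_iv)$ equals $\pm p$ in every nonzero term, so the sum in the theorem is $O(XL^k)$. Otherwise, let $\fS_p$ be the factor of $\fS$ at $p$. By \eqref{FL},
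\[
\sum_{v\in[1,X]^2}\prod_{i=1}^kh_i(g_iv)=X^2\prod_{p\le w}\fS_p+O(X^2L^{-A}).
\]
We have $\fS_p=1+O(1/p)$ and $\fS_p\ge p^{-2}$ for every $p$. For $p\nmid D$,
\[
\fS_p=1-\frac{\chi_1(p)+\dots+\chi_k(p)}p+O(p^{-2}),
\]
where $\chi_i$ is the character attached to $F_i$ in Lemma \ref{SW}. As $D$ has $O(L)$ prime factors, it follows that $\prod_{p>w}\fS_p=1+O(L^{-B})$ for every fixed $B$, and that $\fS$ and $1/\fS$ are both $\ll(\log\log X)^{O(1)}$. This completes the proof.
\end{proof}

\section{A closing remark}

Our results are averaged, and they do not single out any one system of forms. In particular, they say nothing about the number of legs studied in \cite{CP}. The pairs of forms there come from diagonal matrices, and these are too few for the argument of \S\ref{Walk}.

The exceptional proportion $\log\log X/\log H$ is due to the matrices outside $\cG$. Within $\cG$, the proofs above give an exceptional proportion $O((\log X)^{-A})$ as soon as $H\ge(\log X)^K$, for a suitable constant $K$. It would be interesting to let $H$ tend to infinity arbitrarily slowly in Theorem \ref{Main}. Lemma \ref{good}(ii) fails for such $H$, and we expect that one would have to use more about the primes than their distribution in progressions.

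\end{document}
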